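\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{palatino}
\usepackage[colorlinks=false]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{num}[theorem]{}
\newtheorem*{definition*}{Definition}

\newcommand{\sig}{\operatorname{Sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A Short Proof of the Codimension Two Invariance Theorem for
C*-Algebraic Higher Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Higson, Schick and Xie showed that, under suitable hypotheses, twice the
$C^*$-algebraic signature of a codimension two submanifold is preserved by
homotopy equivalences of the ambient manifold. We give a short proof in which
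Poincar\'e duality and the Mayer--Vietoris sequence for finite chain complexes
take the place of coarse index theory and of Calkin algebra bundles. The proof
also removes the factor of $2$ when the submanifold is even-dimensional.
\end{abstract}

\section{Introduction}

A principal bundle $\widetilde X$, with discrete structure group $\pi$, over a
closed, oriented $d$-manifold $X$ determines a \emph{signature class}
\[
\sig_\pi(\widetilde X/X)\in K_d(C^*_r(\pi)),
\]
and this class is an oriented homotopy invariant. A homotopy equivalence need
not restrict to a homotopy equivalence between a submanifold and its inverse
image, so there is no general reason for it to preserve the signature classes
of submanifolds. Higson, Schick and Xie \cite{HSX} discovered that in
codimension two it often does, up to $2$-torsion. The purpose of this note is to
give an elementary proof of their theorem, in a slightly sharper form.

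All manifolds and submanifolds will be smooth. Suppose that
\[
h\colon N\longrightarrow M
\]
is a smooth, orientation-preserving homotopy equivalence of closed, oriented
$(d{+}2)$-manifolds, transverse to a closed, connected, oriented
$d$-dimensional submanifold $X\subseteq M$. Give $Y=h^{-1}[X]$ the induced
orientation. Write $\pi=\pi_1(X)$, write $\widetilde X$ for the universal cover
of $X$, and write $\widetilde Y$ for its pullback to $Y$. Throughout the paper,
\[
\varepsilon=\begin{cases}0&\text{if $d$ is even,}\\
1&\text{if $d$ is odd.}\end{cases}
\]

\begin{theorem}\label{thm-main}
Suppose that the inclusion of $X$ into $M$
\begin{enumerate}[\rm (i)]
\item is injective on $\pi_1$,
\item is surjective on $\pi_2$, and
\item has trivial normal bundle.
\end{enumerate}
Then
\[
2^\varepsilon\bigl(\sig_\pi(\widetilde X/X)-\sig_\pi(\widetilde Y/Y)\bigr)=0
\quad\text{in $K_d(C^*_r(\pi))$.}
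\]
\end{theorem}

This contains \cite[Theorem 1.1]{HSX}, which has the factor $2$ in every
dimension. Whether that factor is needed was left open there. As far as we know,
its removal for even $d$ is new; we do not settle the question for odd $d$.

The original proof constructs a signature for noncompact manifolds modulo
compact sets, shows that it is invariant under homotopy equivalences defined
near infinity, and then applies the partitioned manifold index theorem. The
simplest earlier proof known to us is that of Kubota and Schick \cite{KS}. They
represent $\pi_1(M)$ in the Calkin algebra of a Hilbert
$C^*(\pi{\times}\Z)$-module, identify the associated flat bundle with the help
of Kuiper's theorem, and combine a boundary formula in $K$-homology with the
homotopy invariance of the signature over the maximal group $C^*$-algebra. This
yields a transfer homomorphism in $K$-theory, which was developed further by
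Kubota \cite{Kubota} and carried over to $L$-theory by Luo \cite{Luo}.

We shall not construct a transfer homomorphism, and this lets us dispense with
all of that machinery. In a covering space of $M$, the submanifold $X$ is the
zero set of a proper complex-valued function $s$. The hypersurface
$Q=\{|s|=R\}$ is bordant to $X\times S^1$, and its inverse image $P$ is bordant
to $Y\times S^1$. If $R$ is large, then the homological kernel of $P\to Q$ dies
in the complement of $Y$. By the Mayer--Vietoris sequence it is therefore the
sum of a part that dies inside $P$ and a part that dies outside $P$. Both parts
are isotropic, so the kernel has signature zero. Only finitely generated modules
occur. Besides its definition, we quote just two facts about the signature
class: bordism invariance, and the formula for a product with a circle.

Several of the ideas are borrowed. The passage to a covering space and to the
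group $\pi\times\Z$ comes from Gromov and Lawson \cite{GL} and from Hanke, Pape
and Schick \cite{HPS}. Lemma~\ref{lem-function} is a form of the splitting lemma
in \cite[Theorem 4.3]{HPS}, with a cohomological proof; compare also \cite{NSZ}
and \cite[Section 2]{Kubota}. Comparing the two sides of a hypersurface by the
Mayer--Vietoris sequence is Novikov's method in codimension one \cite{Novikov}.
Such decompositions of a kernel are familiar from splitting theory and
projective surgery \cite{Cappell,PR}, and a similar argument for linking forms
appears in \cite[Section 6]{Farber}. The rotation in Lemma~\ref{lem-rotation} is
adapted from Higson and Roe's proof of homotopy invariance
\cite[Section 4]{HR1}.

The paper is arranged as follows. Section~\ref{sec-properties} states the two
quoted facts, together with an invariance property for hypersurfaces.
Section~\ref{sec-proof} deduces Theorem~\ref{thm-main} from these.
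Section~\ref{sec-complexes} recalls the definition of the signature class, and
Section~\ref{sec-hypersurfaces} proves the invariance property.

\section{Three Properties of the Signature Class}
\label{sec-properties}

In this section $G$ and $\pi$ are arbitrary discrete groups, and manifolds may
be disconnected or empty.

\begin{num}\label{num-bordism}
The signature class is a \emph{bordism invariant} \cite[Section 4]{HR2}: if a
compact, oriented bordism from $X_0$ to $X_1$ carries a principal $G$-bundle,
then the restrictions of the bundle to $X_0$ and $X_1$ have the same signature
class.
\end{num}

\begin{num}\label{num-product}
The signature class $\beta=\sig_\Z(\R/S^1)$ of the circle generates
$K_1(C^*_r(\Z))\cong\Z$, and for every closed, oriented $d$-manifold $X$ with a
principal $\pi$-bundle there is a \emph{product formula}
\[
\sig_{\pi\times\Z}\bigl(\widetilde X{\times}\R\,/\,X{\times}S^1\bigr)
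=2^\varepsilon\,\sig_\pi(\widetilde X/X)\otimes\beta .
\]
This is the product formula for signature operators \cite[Lemma 6]{RW}, combined
with the identification of the signature class as an index
\cite[Section 5]{HR2}. It is used in \cite{HSX} and \cite{KS} as well. Since
$C^*_r(\pi{\times}\Z)\cong C^*_r(\pi)\otimes C(S^1)$, Bott periodicity shows
that
\[
-\otimes\beta\colon K_d(C^*_r(\pi))\longrightarrow
K_{d+1}(C^*_r(\pi{\times}\Z))
\]
is injective.
\end{num}

\begin{num}
The third property, which we shall prove, concerns the following situation.

\begin{definition*}
Let $W$ be a compact, oriented manifold, possibly with boundary. A
\emph{partition} $W=W_-\cup_Q W_+$ is a decomposition into two compact
submanifolds of codimension zero, meeting in a closed hypersurface $Q$ in the
interior of $W$, with $\partial W_\pm=Q\sqcup(W_\pm\cap\partial W)$. We orient
$Q$ as part of the boundary of $W_-$.
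\end{definition*}
\end{num}

\begin{theorem}\label{thm-hypersurface}
Let $V=V_-\cup_P V_+$ and $W=W_-\cup_Q W_+$ be partitioned manifolds of
dimension $m{+}1$, and let $f\colon V\to W$ be a continuous map with
\[
f[V_\pm]\subseteq W_\pm,\qquad f[\partial V]\subseteq\partial W
\qquad\text{and}\qquad f_*[P]=[Q]\in H_m(Q;\Z).
\]
Assume that, within the mapping cylinder of $f$, the mapping cylinder of
$f|_P\colon P\to Q$ can be deformed into $V$ while keeping $P$ fixed. Then for
every principal $G$-bundle $\widetilde W$ over $W$,
\[
\sig_G(\widetilde P/P)=\sig_G(\widetilde Q/Q)\quad\text{in $K_m(C^*_r(G))$,}
\]
where $\widetilde Q$ and $\widetilde P$ are the restriction of $\widetilde W$ to
$Q$ and its pullback to $P$.
\end{theorem}

\section{Deduction of the Codimension Two Theorem}
\label{sec-proof}

We return to the setting of Theorem~\ref{thm-main}, and we may assume that $M$
is connected. By (i), the group $\pi$ is a subgroup of $\pi_1(M)$. Let
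$\widetilde M$ be the universal cover of $M$ and put
$\widehat M=\widetilde M/\pi$. The inclusion of $X$ lifts to an embedding in
$\widehat M$, whose image we also call $X$, and the principal $\pi$-bundle
$\widetilde M\to\widehat M$ restricts over it to $\widetilde X$.

Pull back the covering $\widehat M\to M$ along $h$, to obtain a covering
$\widehat N\to N$ and a map $\widehat h\colon\widehat N\to\widehat M$. Like $h$,
this map is proper, of degree one, and transverse to $X$. The covering
projection identifies $\widehat h^{-1}[X]$ with $Y$.

\begin{lemma}\label{lem-function}
There is a smooth, proper function $s\colon\widehat M\to\C$ that has $0$ as a
regular value and $X$ as its zero set.
\end{lemma}

\begin{proof}
By (iii), the Pontryagin--Thom construction gives a smooth map
$\widehat M\to\C P^1$ for which $X$ is the inverse image of a regular value. The
hyperplane bundle on $\C P^1$ has a section whose only zero is a transverse one
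at that value. Pulling back, we get a complex line bundle $L$ on $\widehat M$,
trivial over $X$, and a section that vanishes exactly on $X$, and transversely.

The inclusion $X\to\widehat M$ is an isomorphism on $\pi_1$, and by (ii) it is
surjective on $\pi_2$. So the pair $(\widehat M,X)$ is $2$-connected, and
$H^2(\widehat M,X;\Z)=0$. Hence restriction from $H^2(\widehat M;\Z)$ to
$H^2(X;\Z)$ is injective, and $c_1(L)=0$. Thus $L$ is trivial, and we may regard
the section as a function. As its zero set is compact, it becomes proper after
multiplication by a suitable positive smooth function.
\end{proof}

Put $t=s\circ\widehat h$. This function is also proper, with $0$ as a regular
value, and its zero set is $Y$. After conjugating $s$ if necessary, the
orientations of $X$ and $Y$ are the ones that they have as fibers of $s$ and
$t$. By properness we can fix $r>0$ so small that $s$ and $t$ are trivial smooth
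fiber bundles over the closed disk of radius $r$.

Let $\widehat Z$ be the mapping cylinder of $\widehat h$. Composing $|s|$ with
the projection $\widehat Z\to\widehat M$ gives a proper function
$\rho\colon\widehat Z\to[0,\infty)$, which equals $|s|$ on $\widehat M$ and
$|t|$ on $\widehat N$.

\begin{lemma}\label{lem-radii}
There are regular values $R'>R>r$ of both $|s|$ and $|t|$ such that the set
$\{\rho=R\}$ can be deformed into $\widehat N$ within $\{r<\rho<R'\}$, while
keeping its intersection with $\widehat N$ fixed.
\end{lemma}

\begin{proof}
Since $h$ is a homotopy equivalence, its mapping cylinder $Z$ has a strong
deformation retraction $H\colon Z\times[0,1]\to Z$ onto $N$. The space
$\widehat Z$ covers $Z$, so $H$ lifts to a strong deformation retraction
$\widehat H$ of $\widehat Z$ onto $\widehat N$. The lift identifies
$\widehat Z\times[0,1]$ with the pullback of the covering $\widehat Z$ along
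$H$. As $Z$ is compact, it follows that $\widehat H$ is proper.

In particular, the inverse image of $\{\rho\le r\}$ under $\widehat H$ is
compact, and so it misses $\{\rho=R\}\times[0,1]$ for all large $R$. Having
chosen such an $R$, take $R'$ larger than all the values of
$\rho\circ\widehat H$ on this compact set. By Sard's theorem both numbers can be
chosen to be regular values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In $\widehat M$, form the compact manifolds
\[
W_-=\{r\le|s|\le R\},\qquad Q=\{|s|=R\},\qquad W_+=\{R\le|s|\le R'\},
\]
and let $V_-$, $P$ and $V_+$ be their inverse images in $\widehat N$. The map
$\widehat h$ restricts to a map
\[
f\colon V=V_-\cup_PV_+\longrightarrow W=W_-\cup_QW_+
\]
that respects the partitions and the boundaries. A regular value of
$f|_P\colon P\to Q$ is also a regular value of $\widehat h$, with the same
preimages and the same local degrees, so $f_*[P]=[Q]$. The mapping cylinders of
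$f$ and $f|_P$ are $\{r\le\rho\le R'\}$ and $\{\rho=R\}$. So
Lemma~\ref{lem-radii} supplies the remaining hypothesis of
Theorem~\ref{thm-hypersurface}.

Let $G=\pi\times\Z$. Over $W$ we have the principal $\pi$-bundle obtained by
restricting $\widetilde M$, and the principal $\Z$-bundle obtained by pulling
back the universal cover of $\C\setminus\{0\}$ along $s$. Let $\widetilde W$ be
their fiber product, a principal $G$-bundle. By our choice of $r$, the
hypersurface $\{|s|=r\}$ is the boundary $X\times S^1$ of
$\{|s|\le r\}\cong X\times D^2$, and $s/r$ is the projection to $S^1$. The
$\pi$-bundle extends over $X\times D^2$, so $\widetilde W$ restricts on
$X\times S^1$ to $\widetilde X\times\R$. In the same way, $\{|t|=r\}$ is
$Y\times S^1$, and $f^*\widetilde W$ restricts there to $\widetilde Y\times\R$.

Now $W_-$ is a bordism from $X\times S^1$ to $Q$, and $V_-$ is a bordism from
$Y\times S^1$ to $P$. So Paragraph~\ref{num-bordism} and
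Theorem~\ref{thm-hypersurface} give
\[
\sig_G(\widetilde X{\times}\R/X{\times}S^1)
=\sig_G(\widetilde Q/Q)
=\sig_G(\widetilde P/P)
=\sig_G(\widetilde Y{\times}\R/Y{\times}S^1).
\]
By Paragraph~\ref{num-product}, this says that
\[
2^\varepsilon\bigl(\sig_\pi(\widetilde X/X)-\sig_\pi(\widetilde Y/Y)\bigr)
\otimes\beta=0,
\]
and the theorem follows because $-\otimes\beta$ is injective.
\end{proof}

Note that the signature classes of $X\times S^1$ and $Y\times S^1$ are equal in
every dimension. The factor $2^\varepsilon$ enters only through the product
formula.

\section{Signatures of Chain Complexes}
\label{sec-complexes}

Fix a discrete group $G$ and an integer $m\ge0$, and put $A=C^*_r(G)$.

\subsection{Dualities and Their Signatures}

By a \emph{complex} we mean a bounded chain complex $(E,b)$ of finitely
generated, projective Hilbert $A$-modules. All $A$-linear maps between such
modules are adjointable. The \emph{dual complex} $E^\vee$ has
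$E^\vee_k=E_{m-k}$ and differential $-b^*$. The adjoint of a chain map
$a\colon E\to F$ is a chain map $a^*\colon F^\vee\to E^\vee$, and homotopic maps
have homotopic adjoints.

Suppose that $E$ is concentrated in degrees $0,\dots,m$. A \emph{duality} on $E$
is a chain homotopy equivalence $S\colon E^\vee\to E$ with $S^*=S$. The pair
$(E,S)$ is then a Hilbert--Poincar\'e complex, with its duality operator
normalized as in \cite[Section 3]{HR1}. It is shown there that, with $B=b+b^*$,
the self-adjoint operators $B\pm S$ on $\bigoplus_kE_k$ are invertible. The
signature $\sig(E,S)\in K_m(A)$ is defined as follows.
\begin{enumerate}[\rm (a)]
\item For even $m$, it is the class of the positive spectral projection of
$B+S$, minus that of $B-S$.
\item For odd $m$, it is the class of the automorphism $(B+S)(B-S)^{-1}$ of
$\bigoplus_kE_{2k}$.
\end{enumerate}
Evidently the signature is additive over direct sums, and
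$\sig(E,-S)=-\sig(E,S)$.

\begin{lemma}\label{lem-rotation}
Let $S$ be a duality on $E$. If there is a chain map $J\colon E\to E$ with
$J^2\simeq1$ and $(JS)^*\simeq-JS$, then $\sig(E,S)=0$.
\end{lemma}

\begin{proof}
The chain map $S'=\frac i2\bigl(JS-(JS)^*\bigr)$ is self-adjoint and homotopic
to $iJS$. For real $x$ and $y$ with $x^2+y^2=1$ we have
\[
xS+yS'\simeq(x+iyJ)S\qquad\text{and}\qquad(x+iyJ)(x-iyJ)\simeq1,
\]
so $xS+yS'$ is a duality. Letting $(x,y)$ traverse a semicircle, we obtain a
norm-continuous path of invertible self-adjoint operators $B+xS+yS'$ from $B+S$
to $B-S$. For even $m$ the path gives a homotopy between the two projections in
(a). For odd $m$ all its operators reverse the parity of degrees, and it gives a
homotopy from the automorphism in (b) to the identity.
\end{proof}

\subsection{The Complexes of a Manifold}

For a finite simplicial pair $(U,U')$ with a principal $G$-bundle, write
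\[
C(U,U')=C_\bullet(\widetilde U,\widetilde U')\otimes_{\Z[G]}A,
\qquad C(U)=C(U,\emptyset).
\]
These are complexes of free modules, with orthonormal bases given by lifted
simplices. Equivariant maps of the bundles induce chain maps, functorially up to
homotopy, and equivariantly homotopic maps induce homotopic chain maps. We
triangulate our manifolds so that all the submanifolds in sight are
subcomplexes.

Let $P$ be a closed, oriented $m$-manifold with a principal $G$-bundle. Take the
cap product with the fundamental cycle, multiply it on $k$-cochains by
$i^{k(k-1)+\lfloor m/2\rfloor}$, and average the result with its adjoint, to
which it is homotopic. This is a duality $S_P$ on $C(P)$, and the signature
class is
\[
\sig_G(\widetilde P/P)=\sig(C(P),S_P).
\]
See \cite{HR1,HR2}; the definition in \cite{HSX} uses the same complex over a
Morita equivalent algebra. If $f\colon P\to Q$ is covered by a bundle map and
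$f_*[P]=[Q]$, then by naturality of the cap product,
\begin{equation}\label{eq-degree-one}
fS_Pf^*\simeq S_Q .
\end{equation}

Write $[E,F]$ for the group of homotopy classes of chain maps from $E$ to $F$.
Since our modules are projective, $[E,-]$ takes short exact sequences of
complexes to long exact sequences. We shall use Poincar\'e--Lefschetz duality in
the following form.

\begin{lemma}\label{lem-lefschetz}
Let $U$ be a compact, oriented $(m{+}1)$-manifold with a principal $G$-bundle
and with boundary $P\sqcup P'$, where $P$ has the boundary orientation or its
opposite. Let $\iota\colon C(P)\to C(U)$ and $j\colon C(P)\to C(U,P')$ be the
natural maps. For every complex $E$, the following sequence is exact:
\[
[E,C(U,P')^\vee]\xrightarrow{\ S_Pj^*\ }[E,C(P)]\xrightarrow{\ \iota\ }[E,C(U)].
\]
\end{lemma}

\begin{proof}
The pair $(U,P)$ gives an exact sequence
\[
[E,C(U,P)_{\bullet+1}]\xrightarrow{\ \partial\ }[E,C(P)]
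\xrightarrow{\ \iota\ }[E,C(U)].
\]
By Poincar\'e--Lefschetz duality over $\Z[G]$ \cite[Chapter 2]{Wall}, tensored
with $A$, the cap product with $[U]$ is a chain homotopy equivalence from
$C(U,P')^\vee$ to $C(U,P)_{\bullet+1}$, once it is normalized by suitable powers
of $i$. The boundary of the fundamental chain of $U$ is $\pm[P]$ plus a chain in
$P'$, and our cochains vanish on $P'$. So the formula for the boundary of a cap
product shows that this equivalence turns $\partial$ into $\pm S_Pj^*$.
\end{proof}

\section{Invariance for Separating Hypersurfaces}
\label{sec-hypersurfaces}

We now prove Theorem~\ref{thm-hypersurface}, giving $V$ the bundle
$\widetilde V=f^*\widetilde W$. Throughout this section, \emph{chain maps are
considered up to homotopy}. In particular $S_P$ and $S_Q$ are invertible.

\subsection{The Kernel and Its Two Halves}

Let $\mathcal R$ be the ring $[C(P),C(P)]$. It has an involution
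$a^\dagger=S_Pa^*S_P^{-1}$. Define
\[
f^\dagger=S_Pf^*S_Q^{-1}\colon C(Q)\longrightarrow C(P)
\qquad\text{and}\qquad p=1-f^\dagger f\in\mathcal R .
\]
By \eqref{eq-degree-one} we have $ff^\dagger=1$, and hence
\[
p=p^\dagger=p^2,\qquad fp=0,\qquad pf^\dagger=0 .
\]
One should think of $p$ as the projection onto the kernel of $f$. Let
$\iota_\pm\colon C(P)\to C(V_\pm)$ be the inclusions, and consider the right
ideals
\[
I_\pm=\{a\in\mathcal R:\iota_\pm a=0\}.
\]

\begin{lemma}\label{lem-ideals}
With this notation:
\begin{enumerate}[\rm (a)]
\item if $a$ and $a'$ both lie in $I_+$, or both lie in $I_-$, then
$a^\dagger a'=0$;
\item $pI_\pm\subseteq I_\pm$; and
\item $p\in I_++I_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) it suffices to treat $I_+$, the other case being the same. We
shall apply Lemma~\ref{lem-lefschetz} to the natural maps
\[
j_P\colon C(P)\to C(V_+,V_+\cap\partial V)
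\quad\text{and}\quad
j_Q\colon C(Q)\to C(W_+,W_+\cap\partial W),
\]
which satisfy $j_Qf=fj_P$.

(a) Since $j_P$ factors through $\iota_+$, we have $j_Pa=0$. By
Lemma~\ref{lem-lefschetz}, $a'=S_Pj_P^*c$ for some $c$. So
\[
a^\dagger a'=S_Pa^*j_P^*c=S_P(j_Pa)^*c=0 .
\]

(b) Let $a\in I_+$. The composition of $fa$ with the inclusion
$C(Q)\to C(W_+)$ is $f\iota_+a=0$. So by Lemma~\ref{lem-lefschetz},
$fa=S_Qj_Q^*c$ for some $c$, and
\[
f^\dagger fa=S_Pf^*j_Q^*c=S_Pj_P^*f^*c .
\]
By the same lemma the right-hand side lies in $I_+$. Hence so does
$pa=a-f^\dagger fa$.

(c) Lift the deformation in the hypothesis of Theorem~\ref{thm-hypersurface} to
the mapping cylinder of $\widetilde V\to\widetilde W$. The lift is equivariant
and fixes $\widetilde P$. It ends with an equivariant map from the mapping
cylinder of $\widetilde P\to\widetilde Q$ into $\widetilde V$ that extends the
inclusion of $\widetilde P$. So the inclusion $\iota\colon C(P)\to C(V)$ factors
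as $\iota=gf$ for some $g\colon C(Q)\to C(V)$, and therefore $\iota p=gfp=0$.

Now use the exact Mayer--Vietoris sequence
\[
\mathcal R\xrightarrow{\ (\iota_+,-\iota_-)\ }
[C(P),C(V_+)]\oplus[C(P),C(V_-)]\longrightarrow[C(P),C(V)].
\]
The element $(\iota_+p,0)$ maps to $\iota p=0$, so it equals
$(\iota_+a,-\iota_-a)$ for some $a\in\mathcal R$. Then $a\in I_-$ and
$p-a\in I_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-hypersurface}}

By Lemma~\ref{lem-ideals}(c) we can write $p=a_++a_-$ with $a_\pm\in I_\pm$. By
part (b) we may replace $a_\pm$ with $pa_\pm p$, and so assume that
$a_\pm\in p\mathcal Rp$. Part (a) gives $a_+^\dagger a_+=a_-^\dagger a_-=0$, and
therefore
\[
a_+^\dagger=a_+^\dagger p=a_+^\dagger a_-=p^\dagger a_-=a_- .
\]
It follows that $a_-a_+=a_+a_-=0$. So the element $u=a_+-a_-$ of
$p\mathcal Rp$ satisfies
\[
u^\dagger=-u,\qquad u^2=(a_++a_-)^2=p,\qquad fu=0,\qquad uf^\dagger=0 .
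\]
Equip $C(P)\oplus C(Q)$ with the duality $S=S_P\oplus(-S_Q)$, and put
\[
J=\begin{pmatrix}u&f^\dagger\\ f&0\end{pmatrix}.
\]
Then
\[
J^2=\begin{pmatrix}p+f^\dagger f&0\\0&ff^\dagger\end{pmatrix}=1
\qquad\text{and}\qquad
JS=\begin{pmatrix}uS_P&-S_Pf^*\\ fS_P&0\end{pmatrix}.
\]
Since $(uS_P)^*=u^\dagger S_P=-uS_P$, we see that $(JS)^*=-JS$.
Lemma~\ref{lem-rotation}, applied to any chain map representing $J$, now gives
\[
\sig_G(\widetilde P/P)-\sig_G(\widetilde Q/Q)
=\sig\bigl(C(P)\oplus C(Q),S\bigr)=0 .
\]
This proves Theorem~\ref{thm-hypersurface}, and with it
Theorem~\ref{thm-main}. \qed

\end{document}
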